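\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\vs}{v_{\mathrm{sl}}}
\newcommand{\vf}{v_{\mathrm f}}

\begin{document}
\title{The sharp Sobolev threshold for stability of stratified states in the two-dimensional primitive equations without thermal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the viscous, non-rotating primitive equations in a two-dimensional periodic box, with a temperature that does not diffuse. Luo and Wang proved that the affine stratified rest state is stable in $H^s$ for integers $s\ge4$. We show that the threshold is $s=5/2$. First, for every real $s>5/2$, every strictly stratified $H^s$ rest state is Lyapunov stable in $H^s$. Global existence holds for data of any size in $H^s$ whose velocity and horizontal temperature fluctuation are sufficiently small in $L^2$, and the solution converges to equilibrium in $H^s$ itself. Second, the optimal decay rates hold up to order $s$ for the horizontal velocity and up to order $s-1$ for the vertical velocity and the pressure. The previous range ended at $\max\{0,s-5\}$. Finally, the affine state is unstable in $H^s$ for $2<s\le5/2$, and perturbations that are small in $H^2$ can leave the class of smooth strictly stratified solutions in arbitrarily short time.
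\end{abstract}

\noindent\textbf{Keywords.} Primitive equations; stable stratification; optimal regularity; sharp decay; norm inflation.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35B35, 35B40, 35Q35, 35Q86, 76D50.

\section{Introduction}

The primitive equations (PE) are the standard model for oceanic and atmospheric flows in hydrostatic balance \cite{Vallis}. Their mathematical study began with Lions, Temam, and Wang \cite{LTW}, and Cao and Titi \cite{CT} obtained global strong solutions when both momentum and temperature diffuse. If the temperature is only transported, it can relax only through its effect on the velocity. This paper determines how much Sobolev regularity is needed for that mechanism to stabilize a stratified fluid at rest.

Let $\mu_x,\mu_z>0$ be the viscosities, $g>0$ the gravity, and $\beta>0$ the thermal expansion coefficient. Write the total temperature as $T_0+\gamma z+\theta$ with $\gamma>0$. Let $(v,w)$ be the velocity and $p$ the pressure perturbation. With $\ell^4=\mu_x/(\mu_zg\beta\gamma)$, measure $x,z,t,v,w,\theta,p$ in the respective units
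\[
 \sqrt{\mu_x}\,\ell,\quad \sqrt{\mu_z}\,\ell,\quad \ell^2,\quad
 \sqrt{\mu_x}/\ell,\quad \sqrt{\mu_z}/\ell,\quad \gamma\sqrt{\mu_z}\,\ell,\quad \mu_x/\ell^2 .
\]
The system studied in \cite{LW} then becomes
\begin{equation}\label{PE}
\left\{
\begin{aligned}
 &v_t+vv_x+wv_z-\Delta v+p_x=0,\\
 &p_z=\theta,\\
 &\theta_t+v\theta_x+w\theta_z+w=0,\\
 &v_x+w_z=0,
\end{aligned}
\right.
\end{equation}
on $\Omega=\mathbb T_x\times\mathbb T_z$, with arbitrary periods $L_x,L_z>0$.

The symbols $\langle\cdot\rangle_x$, $\langle\cdot\rangle_z$, $\langle\cdot\rangle$ stand for the averages in $x$, in $z$, and over $\Omega$. A pair $U=(v,\theta)$ is \emph{compatible} if $\langle v\rangle_z=\langle\theta\rangle_z=0$. The second condition is forced by the periodicity of $p$, and the first fixes the Galilean frame. The remaining unknowns are then given by
\begin{equation}\label{diag}
 w=-\partial_z^{-1}v_x-\partial_x\langle v\theta\rangle_z,
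 \qquad
 p=\partial_z^{-1}\theta-\langle v^2\rangle_z+\langle v^2\rangle,
\end{equation}
where $\partial_z^{-1}$ has symbol $(im)^{-1}$ at vertical frequency $m\ne0$ and vanishes at $m=0$. We set
\[
 R=1+\theta_z,\qquad \Theta=\theta-\langle\theta\rangle_x,
\]
and call a state \emph{strictly stratified} if $R>0$. Every mean-zero profile $S(z)$ gives a rest state $(0,S)$, and $S=0$ is the affine one.

Luo, Wang, and Du \cite{LWD} proved that \eqref{PE} is locally well posed for strictly stratified $H^s$ data, with $s\ge4$ an integer. For the same indices, Luo and Wang \cite{LW} proved that small $H^s$ perturbations of the affine state stay small for all time. They identified the terminal profile as a periodic rearrangement of the initial temperature and obtained convergence of the temperature in $H^r$ for $r<s$, at the optimal rate. Their optimal rates for $v,w,p$ hold in $H^r$ for $r\le\max\{0,s-5\}$. They also showed that their key time integral cannot be bounded by the $H^3$ norm of the data, and left stability in $H^3$ open. Fan, Luo, Mao, and Wang \cite{FLMW} treat small $H^4$ perturbations of $C^6$ profiles for the three-dimensional rotating equations in a no-slip channel. That setting is not covered here.

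The non-hydrostatic viscous models have a similar theory. Jang and Kim \cite{JK} proved stability for the Boussinesq equations (BE) in a stress-free strip, in $H^s$ with integer $s\ge5$. In a no-slip channel, the Stokes--transport system was treated in $H^6$ by Dalibard, Guillod, and Leblond \cite{DGL} and in $H^4$ by Park \cite{ParkS}, who also handled BE in $H^4$ \cite{ParkB}. Sharp indices are known when friction replaces viscosity. For the incompressible porous media equation (IPM), stability holds for every $s>2$ \cite{BJPW,BCSW}, whereas the equation is ill posed in $H^2$ \cite{BCM}; see also \cite{KY}. The range $s>2$ has recently been reached for BE with damped velocity \cite{BC}. One might therefore expect the threshold for \eqref{PE} to be $2$. We prove that it is $5/2$.

By an \emph{$H^s$ solution} we mean a real, compatible, strictly stratified $U$, continuous in time with values in $H^s$, which satisfies \eqref{PE}--\eqref{diag} in distributions. Following \cite{LW}, let $\cM$ be the multiplier with symbol
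\[
 \rho(k,m)=\frac{k^2}{m^2(k^2+m^2)}\quad(m\ne0),\qquad \rho(k,0)=0,
\]
and associate with a strictly stratified $\theta_0$ the profile
\begin{equation}\label{Sinf}
 S_\infty(z)=\Psi_*^{-1}(z)-z,\qquad \Psi_*=\langle\Psi_0\rangle_x,
\end{equation}
where $\Psi_0(x,\cdot)$ is the inverse of $z\mapsto z+\theta_0(x,z)$ on $\mathbb R$. Put $p_\infty=\partial_z^{-1}S_\infty$.

\begin{theorem}[Global stability for $s>5/2$]\label{thm1}
Let $s>5/2$ be real, $M>0$, and $0<\kappa<1$. There are $\varepsilon_0,C>0$, depending only on $s,M,\kappa$ and the periods, with the following property. If $U_0=(v_0,\theta_0)$ is real and compatible, and
\begin{equation}\label{data}
 E_0:=\|U_0\|_{H^s}\le M,\qquad 1+\partial_z\theta_0\ge\kappa,\qquad
 \varepsilon:=\|v_0\|_2+\|\Theta_0\|_2\le\varepsilon_0,
\end{equation}
then \eqref{PE} has a unique global $H^s$ solution with datum $U_0$. Moreover:
\begin{enumerate}
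\item[(i)] We have $R\ge\kappa/2$ for all time, and
\begin{gather*}
 \sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\bigl(\|v\|_{H^{s+1}}^2+\|\cM^{1/2}\Theta\|_{H^s}^2\bigr)\,dt\le CE_0^2,\\
 \int_0^\infty\bigl(\|\nabla v\|_\infty+\|\nabla w\|_\infty\bigr)\,dt\le CE_0.
\end{gather*}
\item[(ii)] The profile $S_\infty$ lies in $H^s$, satisfies $1+S_\infty'\ge\kappa$, and, as $t\to\infty$,
\[
 \|v\|_{H^s}+\|w\|_{H^{s-1}}+\|\theta-S_\infty\|_{H^s}+\|p-p_\infty\|_{H^s}\longrightarrow0.
\]
\item[(iii)] Every rest state $(0,S)$ with $S\in H^s(\mathbb T_z)$, $\langle S\rangle_z=0$, and $1+S'>0$ is Lyapunov stable in $H^s$. That is, for compatible data,
\[
 \sup_{t\ge0}\|U(t)-(0,S)\|_{H^s}\to0\qquad\text{as }\ \|U_0-(0,S)\|_{H^s}\to0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The setting of \cite[Theorem~1.1]{LW} is the case of small $E_0$ and integer $s\ge4$. The bound on $\int_0^\infty\|w\|_{W^{2,\infty}}dt$ proved there follows from \eqref{d3} below whenever $s>7/2$. Convergence of the temperature at the top order $H^s$ is new in that setting too.
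\end{remark}

The next theorem needs no further smallness.

\begin{theorem}[Sharp decay]\label{thm2}
The solutions of Theorem~\ref{thm1} satisfy, for $t\ge0$,
\begin{align*}
 \|\theta-S_\infty\|_{H^r}&\le CE_0(1+t)^{-\frac{s-r}4},&
 \|v\|_{H^r}&\le CE_0(1+t)^{-\frac{s-r+3}4}&&(0\le r\le s),\\
 \|p-p_\infty\|_{H^r}&\le CE_0(1+t)^{-\frac{s-r+1}4},&
 \|w\|_{H^r}&\le CE_0(1+t)^{-\frac{s-r+4}4}&&(0\le r\le s-1).
\end{align*}
None of these exponents can be increased uniformly over the class \eqref{data}.
\end{theorem}

The last theorem shows that the condition $s>5/2$ cannot be relaxed. We write $T_{\max}$ for the lifespan of a smooth solution in the strictly stratified class.

\begin{theorem}[Failure for $s\le5/2$]\label{thm3}
Let $S\in C^\infty(\mathbb T_z)$ be odd with $1+S'>0$; for example, $S=0$.
\begin{enumerate}
\item[(i)] Let $2<s\le5/2$. For all $\varepsilon,K>0$ there are a smooth, compatible, strictly stratified datum $U_0=(0,\theta_0)$ and a time $t<T_{\max}$ such that
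\[
 \|\theta_0-S\|_{H^s}\le\varepsilon,\qquad \|U(t)\|_{H^s}+\|R(t)^{-1}\|_\infty>K.
\]
In particular, $(0,S)$ is not Lyapunov stable in $H^s$.
\item[(ii)] For all $\varepsilon,T>0$ there is a smooth, compatible, strictly stratified datum such that
\[
 \|U_0-(0,S)\|_{H^2}+\|\partial_z(\theta_0-S)\|_\infty\le\varepsilon,\qquad T_{\max}\le T.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(i) concerns uniform bounds. We do not decide whether all small $H^s$ data give global solutions when $2<s\le5/2$. We also do not prove instability for profiles without a reflection symmetry.
\end{remark}

Table~\ref{tab} compares the stability ranges in two dimensions.

\begin{table}[ht]
\centering\small
\caption{Sobolev indices for stability without scalar diffusion.}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Model & Domain & Index & Profile\\
\midrule
PE (this paper) & periodic box & real $s>5/2$, sharp & general, $H^s$\\
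PE \cite{LW} & periodic box & integer $s\ge4$ & affine\\
Viscous BE \cite{JK} & stress-free strip & integer $s\ge5$ & affine\\
Viscous BE \cite{ParkB} & no-slip channel & $s=4$ & general\\
Stokes--transport \cite{ParkS} & no-slip channel & $s=4$ & general\\
IPM \cite{BJPW} & $\mathbb T\times\mathbb R$ & real $s>2$ & general\\
\bottomrule
\end{tabular}
\end{table}

The index $5/2$ has a kinematic origin. To flatten the isotherms, the fluid has to move horizontally by about $\partial_x^{-1}\partial_z\Theta_0$. The total shear is then about $\partial_x^{-1}\partial_z^2\Theta_0$, and the $H^s$ norm controls its supremum exactly when $s>5/2$. We turn this into an exact formula by using conservation of area between isotherms. A concentrated perturbation, which is nearly passive, then converts large shear into a large Sobolev norm. The strategy of first producing a large Lagrangian deformation and then perturbing at high frequency is due to Bourgain and Li \cite{BL}.

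For stability we use the weight $R^{-1}$ of \cite{LWD}, together with the cross term and inverse-map identities of \cite{LW}. As in \cite{ParkS,BJPW}, the $L^2$ decay comes from the energy above the rearranged state. The main new step is Proposition~\ref{prop:decay}: any solution that stays bounded in $H^s$ and uniformly stratified decays at the sharp rates, with no smallness assumption. To prove it, we linearize about the horizontal mean at the end of the time interval. The linearized operator generates a bounded analytic semigroup, and for $s>5/2$ every remaining term decays strictly faster than the linear rate. An anisotropic commutator estimate then shows that the weighted $H^s$ energy is almost nonincreasing.

Section~\ref{sec2} contains the preliminaries and Section~\ref{sec3} the semigroup estimate. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec4}, \ref{sec5}, and \ref{sec6}, respectively.

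\section{Preliminaries}\label{sec2}

\subsection{Notation and elementary estimates}

Frequencies are denoted by $\xi=(k,m)\in\frac{2\pi}{L_x}\mathbb Z\times\frac{2\pi}{L_z}\mathbb Z$. For a frequency, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Sobolev norms are Fourier norms, and $\|\cdot\|_p$ is the $L^p$ norm. We write $\Pi f=f-\langle f\rangle_z$ and
\[
 \|f\|_{r;a,b}=\bigl\|\langle\xi\rangle^r\langle k\rangle^a\langle m\rangle^b\widehat f\,\bigr\|_{\ell^2}.
\]
The signs $\lesssim$ and $\approx$ denote one-sided and two-sided bounds up to constants. All constants may depend on the periods and the regularity indices.

\begin{lemma}\label{lem:conv}
Let $a,a',b,b'\ge0$ with $a+a'>1/2$ and $b+b'>1/2$. Then
\[
 \bigl\||\widehat f|*|\widehat h|\bigr\|_{\ell^2}\lesssim\|f\|_{0;a,b}\|h\|_{0;a',b'}.
\]
If $a,b>1/2$, then $\|f\|_\infty\lesssim\|f\|_{0;a,b}$.
\end{lemma}
\begin{proof}
By H\"older's inequality, $\sum_k\langle k\rangle^{-2a}\langle k_0-k\rangle^{-2a'}\le\sum_k\langle k\rangle^{-2(a+a')}<\infty$ for every lattice point $k_0$, and likewise in $m$. Apply Cauchy--Schwarz inside the convolution and sum over the output frequency. The second bound is Cauchy--Schwarz for the Fourier series.
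\end{proof}

We also use the Kato--Ponce estimates \cite{KP}, for $r\ge0$ and $|\alpha|\ge1$:
\begin{equation}\label{KP}
\begin{aligned}
 \|fh\|_{H^r}&\lesssim\|f\|_\infty\|h\|_{H^r}+\|f\|_{H^r}\|h\|_\infty,\\
 \|[\partial^\alpha,f]h\|_2&\lesssim\|\nabla f\|_\infty\|h\|_{H^{|\alpha|-1}}+\|f\|_{H^{|\alpha|}}\|h\|_\infty .
\end{aligned}
\end{equation}

\subsection{Diagnostic formulation and local solutions}

Let $\cT=\partial_x\partial_z^{-1}$. Its symbol $k/m$ is real, so $\cT$ is symmetric. With $N_1=-(vv_x+wv_z)$, the momentum equation reads
\begin{equation}\label{mom}
 v_t=\Delta v-\cT\theta+\Pi N_1 .
\end{equation}
An integration by parts in \eqref{diag} gives
\begin{equation}\label{wbar}
 w=-\cT v+\langle w\rangle_z,\qquad \langle w\rangle_z=\langle\theta_z\cT v-v\theta_x\rangle_z .
\end{equation}
Directly from \eqref{diag}, for $r\ge1$,
\begin{equation}\label{wcrude}
 \|w\|_{r-1;0,1}\lesssim\|v\|_{H^r}+\|v\theta\|_{H^r}.
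\end{equation}
With $D_t=\partial_t+v\partial_x+w\partial_z$, we have
\begin{equation}\label{DR}
 D_t(z+\theta)=0,\qquad D_tR=v_xR-v_z\theta_x,\qquad \int_\Omega vp_x=-\int_\Omega w\theta .
\end{equation}
The last identity uses only the linear relations $v_x=-w_z$ and $p_z=\theta$. It therefore also holds for frequency-localized solutions and for differences of solutions.

We take the following local result from \cite[Subsections~2.2, 4.2, 5.1]{LWD}; see also \cite[Subsection~2.2]{LW}. A smooth, compatible, strictly stratified datum generates a unique maximal solution on $[0,T_{\max})$ which is smooth, compatible, and strictly stratified, and
\begin{equation}\label{cont}
 T_{\max}<\infty\quad\Longrightarrow\quad\limsup_{t\to T_{\max}}\bigl(\|U(t)\|_{H^4}+\|R(t)^{-1}\|_\infty\bigr)=\infty .
\end{equation}
Below, a \emph{smooth solution} is always one of these.

\subsection{Hydrostatic multipliers}

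For compatible $U=(v,\theta)$, split the velocity into the part that balances buoyancy and a remainder:
\[
 \vs=\Delta^{-1}\cT\theta,\qquad \vf=v-\vs,\qquad
 G_r(U)=\|\vf\|_{H^{r+1}}+\|\cM\theta\|_{H^r}.
\]
Similar splittings appear in \cite{ParkB,LW}. None of these quantities changes if a function of $z$ is subtracted from $\theta$. Since $\cT v=\cT\vf-\cM\theta$,
\begin{equation}\label{Geq}
 G_r(U)\approx\|\Delta v-\cT\theta\|_{H^{r-1}}+\|\cT v\|_{H^r}\lesssim\|v\|_{H^{r+1}}+\|\theta\|_{H^r}.
\end{equation}

\begin{lemma}\label{lem:int}
Let $r\ge0$, $G=G_r(U)$, and $H=\|\Theta\|_{H^{r+1}}$. Then
\begin{align}
 \|v\|_{r;\frac35,0}&\lesssim G+G^{\frac45}H^{\frac15},&
 \|\cT v\|_{r;0,\frac6{11}}&\lesssim G+G^{\frac9{11}}H^{\frac2{11}},\label{i1}\\
 \|\vs\|_{r+1;\frac15,0}&\lesssim G^{\frac35}H^{\frac25},&
 \|\Theta\|_{r;\frac25,0}&\lesssim G^{\frac15}H^{\frac45}.\label{i2}
\end{align}
\end{lemma}
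\begin{proof}
The contributions of $\vf$ to \eqref{i1} are at most $C\|\vf\|_{H^{r+1}}$. The functions $\vs$ and $\Theta$ have frequencies with $k,m\ne0$, where $|\widehat{\vs}|=h|\widehat\Theta|$ with $h=|k|/(|m||\xi|^2)$, and $|\widehat{\cT\vs}|=\rho|\widehat\Theta|$. From $|k|,|m|\le|\xi|$ we get
\begin{align*}
 |k|^{\frac35}h&\le\rho^{\frac45}|\xi|^{\frac15},&
 |m|^{\frac6{11}}\rho&\le\rho^{\frac9{11}}|\xi|^{\frac2{11}},\\
 |k|^{\frac15}|\xi|h&\le\rho^{\frac35}|\xi|^{\frac25},&
 |k|^{\frac25}&\le\rho^{\frac15}|\xi|^{\frac45}.
\end{align*}
Finally, $\|\langle\xi\rangle^r\rho^a|\xi|^{1-a}\widehat\Theta\|_{\ell^2}\lesssim G^aH^{1-a}$ for $0<a<1$, by H\"older's inequality.
\end{proof}

\section{Linear analysis}\label{sec3}

Let $n>3/2$, and let $\sigma(z)$ be smooth and periodic with
\begin{equation}\label{sig}
 \langle\sigma\rangle_z=1,\qquad\sigma\ge\kappa,\qquad\|\sigma\|_{H^n}\le B.
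\end{equation}
The linearization of \eqref{PE} at the rest state with $1+S'=\sigma$ is $V_t=\cA V$, where
\[
 \cA(v,\varphi)=(\Delta v-\cT\varphi,\ Q\cT v),\qquad Qf=\sigma\bigl(f-\langle\sigma f\rangle_z\bigr).
\]
The range of $Q$ consists of functions with zero vertical mean. If $\langle f\rangle_z=0$, then $f=\Pi(Qf/\sigma)$. Since $1/\sigma$ is bounded in the algebra $H^n$, such $f$ satisfy
\begin{equation}\label{Qeq}
 \|Qf\|_{H^r}\approx\|f\|_{H^r},\qquad r\in\{0,n\},
\end{equation}
both on $\mathbb T_z$ and on $\Omega$.

\begin{proposition}\label{prop:lin}
For $r\in\{0,n\}$, the operator $\cA$ generates a strongly continuous semigroup on compatible pairs in $H^r$, and
\[
 G_r(e^{t\cA}F)\le C\min\{t^{-1/2},t^{-1}\}\|F\|_{H^r},\qquad t>0.
\]
The constant depends on $\sigma$ only through $\kappa$ and $B$.
\end{proposition}
\begin{proof}
Fix a horizontal frequency $k$, replace $\partial_x$ by $ik$, and call the resulting operator $\cA_k$. It acts on mean-zero pairs on $\mathbb T_z$. All constants below are independent of $k$.

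\emph{The resolvent in $L^2$.} We use the equivalent norm $\|V\|^2=\int(|v|^2+|\varphi|^2/\sigma)\,dz$. Let $\operatorname{Re}\lambda>0$ and $(\lambda-\cA_k)V=F$. Test the two equations with $v$ and $\varphi/\sigma$, and set $b=(\varphi,\cT v)_{L^2}$. As $\varphi$ has mean zero,
\begin{equation}\label{res}
 \lambda\|v\|_2^2+\|\nabla v\|_2^2+b=(F_1,v),\qquad
 \lambda\int\frac{|\varphi|^2}{\sigma}-\overline b=(F_2,\varphi/\sigma).
\end{equation}
The real part of the sum shows that $\cA_k$ is dissipative. It is also a bounded perturbation of $(v,\varphi)\mapsto(v_{zz},0)$. Hence it generates a contraction semigroup, and $\lambda$ is in its resolvent set. The sum also gives
\[
 \|\nabla v\|_2^2\le\|F\|\|V\|,\qquad |\lambda|\|V\|^2\le2\|F\|\|V\|+2|b|.
\]
If $|\lambda|\le1$, the first identity in \eqref{res} and Poincar\'e's inequality give $|b|\lesssim\|F\|\|V\|$. If $|\lambda|\ge1$, then
\[
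 2|b|\le C\|\nabla v\|_2\|V\|\le\tfrac12|\lambda|\|V\|^2+C\|F\|\|V\|.
\]
In both cases $|\lambda|\|V\|\lesssim\|F\|$. Since $Q\cT v=\lambda\varphi-F_2$, it follows from \eqref{Qeq} that
\begin{equation}\label{res0}
 |\lambda|\|V\|_2+\|\cT v\|_2\lesssim\|F\|_2 .
\end{equation}

\emph{The resolvent in $H^n(\mathbb T_z)$.} If $F\in H^n$, then using the two equations in turn shows that $V\in H^{n+2}\times H^n$. Let $\Lambda$ have symbol $\langle m\rangle^n$. Then
\[
 (\lambda-\cA_k)\Lambda V=\Lambda F+(0,[\Lambda,Q]\cT v),
\]
where
\[
 [\Lambda,Q]f=[\Lambda,\sigma]f-(\Lambda\sigma)\langle\sigma f\rangle_z+\sigma\langle f\Lambda\sigma\rangle_z .
\]
We have $|\langle m+m'\rangle^n-\langle m'\rangle^n|\lesssim\langle m\rangle\langle m'\rangle^{n-1}+\langle m\rangle^n$ and $n-1>1/2$. Young's convolution inequality therefore gives $\|[\Lambda,Q]f\|_2\lesssim\|f\|_{H^{n-1}}$. Applying \eqref{res0} to $\Lambda V$, we obtain
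\[
 |\lambda|\|V\|_{H^n}+\|\cT v\|_{H^n}\lesssim\|F\|_{H^n}+\|\cT v\|_{H^{n-1}}.
\]
Interpolate the last term between $H^n$ and $L^2$, absorb the $H^n$ part, and use \eqref{res0}. This gives $|\lambda|\|V\|_{H^n}\lesssim\|F\|_{H^n}$.

\emph{The semigroup.} A densely defined operator $A$ with $\|\lambda(\lambda-A)^{-1}\|\le C_0$ for $\operatorname{Re}\lambda>0$ generates an analytic semigroup, and $\|e^{tA}\|+t\|Ae^{tA}\|$ is bounded in terms of $C_0$ alone \cite[Section~II.4]{EN}. Apply this to $\cA_k$ in both spaces and sum over $k$, using $\langle\xi\rangle^n\approx\langle k\rangle^n+\langle m\rangle^n$. For $(v,\varphi)=e^{t\cA}F$ on $\Omega$ we get, by \eqref{Qeq},
\[
 \|(v,\varphi)\|_{H^r}+t\|\Delta v-\cT\varphi\|_{H^r}+t\|\cT v\|_{H^r}\lesssim\|F\|_{H^r}.
\]
With \eqref{Geq}, this is the bound $t^{-1}$. Pairing $\Delta v-\cT\varphi$ with $v$ in $H^r$ gives
\[
 \|v\|_{H^{r+1}}^2\lesssim\|\Delta v-\cT\varphi\|_{H^r}\|v\|_{H^r}+\|\varphi\|_{H^r}^2 .
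\]
Together with \eqref{Geq}, this is the bound $t^{-1/2}$ for $t\le1$.
\end{proof}

\section{Global stability and asymptotic stratification}\label{sec4}

\subsection{Nonlinear estimates}

In this subsection $U$ is a nonzero smooth solution on $[0,T]$ with
\begin{equation}\label{H}
 E:=\sup_{t\le T}\|U(t)\|_{H^s}\le B,\qquad R\ge\kappa .
\end{equation}
Constants may depend on $B$ and $\kappa$, but not on $T$. Nothing is assumed to be small. We keep the notation $\varepsilon=\|v_0\|_2+\|\Theta_0\|_2$ and put $\beta_r=(s-r)/4$.

The first lemma rests on identities from \cite[Sections~4 and~5]{LW}. We prove them because we need them for large solutions and at lower regularity.

\begin{lemma}\label{lem:L2}
Let $s>2$ and assume \eqref{H}. Then, for $t\le T$,
\begin{gather}
 \|v(t)\|_2^2+\|\theta(t)-S_\infty\|_2^2+\int_0^t\|v\|_{H^1}^2\,d\tau\lesssim\varepsilon^2,\label{l1}\\
 \|v(t)\|_2+\|\theta(t)-S_\infty\|_2\lesssim E(1+t)^{-s/4},\label{l2}\\
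 \int_0^T\|\cM^{1/2}\Theta\|_{H^s}^2\,d\tau\lesssim E^2+\int_0^T\|v\|_{H^{s+1}}^2\,d\tau.\label{l3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\Psi(t,x,\cdot)$ be the inverse of $z\mapsto z+\theta(t,x,z)$, with variable $\eta$. The periodic function $\psi=\partial_z^{-1}v+\langle v\theta\rangle_z$ satisfies $(v,w)=(\psi_z,-\psi_x)$. By \eqref{DR},
\[
 \Psi_t=w(t,x,\Psi)-v(t,x,\Psi)\Psi_x=-\partial_x\bigl[\psi(t,x,\Psi)\bigr].
\]
Hence $\langle\Psi\rangle_x=\Psi_*$ for all $t$. The substitution $z=\Psi$ gives, over one period,
\[
 \int\theta^2\,dz=\int(\Psi-\eta)^2\Psi_\eta\,d\eta=\int(\Psi-\eta)^2\,d\eta,
\]
because $(\Psi-\eta)^3$ is periodic. The same identity relates $S_\infty$ and $\Psi_*$. By orthogonality in $x$,
\[
 \|\theta\|_2^2-\|S_\infty\|_2^2=\|\Psi-\Psi_*\|_2^2 .
\]

Suppose that $F_i(z)-z$ is periodic and $F_i'\approx1$ for $i=1,2$. Then $|F_2^{-1}(F_1(z))-z|\approx|F_1(z)-F_2(z)|$, and so $\|F_1^{-1}-F_2^{-1}\|_2\approx\|F_1-F_2\|_2$. This applies to $z+\theta$, $z+\langle\theta\rangle_x$, and $z+S_\infty$. As $\Psi_*$ is the function of $\eta$ closest to $\Psi$ in $L^2$,
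\[
 \|\Theta\|_2\le\|\theta-S_\infty\|_2\approx\|\Psi-\Psi_*\|_2
 \le\|\Psi-(\mathrm{id}+\langle\theta\rangle_x)^{-1}\|_2\approx\|\Theta\|_2 .
\]
Thus $Y_0=\|v\|_2^2+\|\theta\|_2^2-\|S_\infty\|_2^2$ satisfies
\[
 Y_0\approx\|v\|_2^2+\|\Theta\|_2^2\approx\|v\|_2^2+\|\theta-S_\infty\|_2^2 .
\]
By \eqref{PE} and \eqref{DR}, $Y_0'=-2\|\nabla v\|_2^2$. This proves \eqref{l1}.

For $r\in\{0,s\}$ set $X_r=-(v,\Delta^{-1}\cT\theta)_{H^r}$ and $A_r=\|\cM^{1/2}\Theta\|_{H^r}\approx\|\cT\theta\|_{H^{r-1}}$. By \eqref{mom},
\[
 X_r'+A_r^2\lesssim\bigl(\|v\|_{H^{r+1}}+\|N_1\|_{H^{r-1}}\bigr)A_r+\|v\|_{H^r}\|\theta_t\|_{H^{r-1}}.
\]
Since $\nabla U$ is bounded and $H^{s-1}$ is an algebra, \eqref{wcrude} gives
\[
 \|(N_1,\theta_t)\|_2\lesssim\|v\|_{H^1},\qquad \|(N_1,\theta_t)\|_{H^{s-1}}\lesssim\|v\|_{H^s}.
\]
Therefore $X_r'+\frac12A_r^2\lesssim\|v\|_{H^{r+1}}^2$. Also $|X_r|\lesssim\|v\|_{H^r}\|\Theta\|_{H^r}$, so the case $r=s$ proves \eqref{l3}.

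For a small fixed $c_1>0$, the functional $Y=Y_0+c_1X_0$ is comparable to $Y_0$. As $\rho\gtrsim\langle\xi\rangle^{-4}$ for $k,m\ne0$, it satisfies $Y'+c\|(v,\Theta)\|_{H^{-2}}^2\le0$. Interpolation between $H^{-2}$ and $H^s$ yields $Y'+cE^{-4/s}Y^{1+2/s}\le0$. Since $Y(0)\lesssim E^2$, integration proves \eqref{l2}.
\end{proof}

For the rest of this section, $s>5/2$ and
\[
 n=s-1,\qquad \delta=\min\Bigl\{\frac1{44},\frac{s-5/2}8\Bigr\},\qquad \nu=n-4\delta>\frac32 .
\]
We will use the values
\[
 \beta_n=\tfrac14,\qquad\beta_{\nu+1}=\delta,\qquad\beta_\nu=\tfrac14+\delta,\qquad\beta_{\nu-1}=\tfrac12+\delta .
\]

\begin{proposition}\label{prop:decay}
Assume \eqref{H}. Then, for $t\le T$,
\begin{align}
 G_r(U)+\|w\|_{H^r}&\lesssim E(1+t)^{-1-\beta_r}\qquad(0\le r\le n),\label{d1}\\
 \|v\|_{H^r}&\lesssim E(1+t)^{-\frac34-\beta_r}\qquad(0\le r\le s),\label{d2}\\
 \|\nabla(v,w)\|_\infty+\|v\|_{\nu;\frac35,0}+\|w\|_{n;0,\frac6{11}}&\lesssim E(1+t)^{-1-\delta},\label{d3}\\
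 \|\vs\|_{s;\frac15,0}\|\Theta\|_{\nu;\frac25,0}&\lesssim E^2(1+t)^{-1-\delta}.\label{d4}
\end{align}
\end{proposition}
\begin{proof}
Let $S=\langle\theta(T)\rangle_x$, $\sigma=1+S'$, $\varphi=\theta-S$, and $V=(v,\varphi)$. Then $\sigma$ satisfies \eqref{sig}, with $B$ replaced by a constant depending on $B$. We use \eqref{l2} at the times $t$ and $T$ and interpolate with $\|V\|_{H^s}\lesssim E$. This gives
\begin{equation}\label{Vdec}
 \|\Theta(t)\|_{H^r}\le\|V(t)\|_{H^r}\lesssim E(1+t)^{-\beta_r},\qquad0\le r\le s,\quad t\le T.
\end{equation}
Put $N=(N_1,N_2)=-(vV_x+wV_z)$. The temperature equation is $\varphi_t+\sigma w=N_2$, and its vertical average gives $\langle w\rangle_z=\langle\sigma\cT v+N_2\rangle_z$. Hence
\begin{equation}\label{Veq}
 V_t=\cA V+\bigl(\Pi N_1,\ N_2-\sigma\langle N_2\rangle_z\bigr).
\end{equation}
The source is compatible, and its $H^r$ norm is at most $C\|N\|_{H^r}$ for $r\in\{0,n\}$.

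Define the finite quantity
\[
 \Gamma=E+\sup_{t\le T}\max_{r\in\{0,n\}}(1+t)^{1+\beta_r}G_r(V(t)).
\]
By interpolation, \eqref{i1}, and \eqref{Vdec}, for all $0\le r\le n$,
\begin{equation}\label{Gam}
 G_r(V)\lesssim\Gamma(1+t)^{-1-\beta_r},\qquad
 \|v\|_{r;\frac35,0}\lesssim\Gamma(1+t)^{-\frac34-\beta_r}.
\end{equation}

\emph{The nonlinear terms.} Since $3/5>1/2$ and $\nu-1>1/2$, Lemma~\ref{lem:conv} gives
\begin{align*}
 \|vV_x\|_2&\lesssim\|v\|_{0;\frac35,0}\|V\|_{H^\nu},\\
 \|vV_x\|_{H^n}&\lesssim\|v\|_{n;\frac35,0}\|V\|_{H^\nu}+\|v\|_{\nu-1;\frac35,0}\|V\|_{H^s}.
\end{align*}
By \eqref{Vdec} and \eqref{Gam}, $\|vV_x\|_{H^r}\lesssim\Gamma(1+t)^{-1-\beta_r-\delta}$ for $r\in\{0,n\}$. For these $r$, \eqref{wbar} and \eqref{Geq} give $\|w\|_{H^r}\lesssim G_r(V)+\|v\varphi_x\|_{H^r}$. After interpolation,
\begin{equation}\label{wGam}
 \|w\|_{H^r}\lesssim\Gamma(1+t)^{-1-\beta_r},\qquad0\le r\le n.
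\end{equation}
Next, \eqref{KP} and $H^\nu\subset L^\infty$ give
\[
 \|wV_z\|_2\lesssim\|w\|_2\|V\|_{H^{\nu+1}},\qquad
 \|wV_z\|_{H^n}\lesssim\|w\|_{H^n}\|V\|_{H^{\nu+1}}+\|w\|_{H^\nu}\|V\|_{H^s}.
\]
Altogether,
\begin{equation}\label{Ndec}
 \|N(t)\|_{H^r}\lesssim\Gamma(1+t)^{-1-\beta_r-\delta},\qquad r\in\{0,n\}.
\end{equation}

\emph{The bound on $\Gamma$.} For $2\le t\le T$, apply Duhamel's formula to \eqref{Veq} on $[t/2,t]$. For $r\in\{0,n\}$, Proposition~\ref{prop:lin}, \eqref{Vdec}, and \eqref{Ndec} give
\begin{align*}
 G_r(V(t))&\lesssim t^{-1}\|V(t/2)\|_{H^r}
 +\int_{t/2}^t\min\{(t-\tau)^{-\frac12},(t-\tau)^{-1}\}\|N(\tau)\|_{H^r}\,d\tau\\
 &\lesssim(1+t)^{-1-\beta_r}\bigl(E+\Gamma t^{-\delta}\log(2+t)\bigr).
\end{align*}
Choose $t_0\ge2$, independent of $T$, so that the coefficient of $\Gamma$, including the implicit constant, is at most $1/2$ for $t\ge t_0$. For $t\le t_0$ we have $G_r(V)\lesssim E$ by \eqref{Geq}. Thus $\Gamma\le CE+\Gamma/2$, and $\Gamma\lesssim E$.

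\emph{Conclusion.} Estimate \eqref{d1} now follows from \eqref{Gam} and \eqref{wGam}. By \eqref{i2} with $r=n$ and $r=\nu$,
\[
 \|\vs\|_{s;\frac15,0}\lesssim E(1+t)^{-\frac34},\qquad
 \|\Theta\|_{\nu;\frac25,0}\lesssim E(1+t)^{-\frac14-\delta}.
\]
This proves \eqref{d4}. As $\|\vf\|_{H^s}\le G_n$, it also proves \eqref{d2} for $r=s$. The case $r=0$ is in \eqref{Gam}, and the other cases follow by interpolation.

The bound on $\|v\|_{\nu;3/5,0}$ in \eqref{d3} is \eqref{Gam}. By \eqref{i1} and \eqref{wGam},
\[
 \|w\|_{n;0,\frac6{11}}\lesssim\|\cT v\|_{n;0,\frac6{11}}+\|\langle w\rangle_z\|_{H^n}\lesssim E(1+t)^{-\frac{45}{44}}.
\]
These two norms control $\|v\|_{1;3/5,\nu-1}$ and $\|w\|_{1;s-2,6/11}$. By Lemma~\ref{lem:conv} they control $\|\nabla(v,w)\|_\infty$.
\end{proof}

We turn to the top-order energy. Let $\Delta_j$, $j\ge0$, be inhomogeneous Littlewood--Paley blocks with smooth real even symbols $\chi_j$. Set
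\[
 e_j=\|\Delta_jv\|_2^2+\int_\Omega\frac{|\Delta_j\theta|^2}R,\qquad
 \cE=\sum_{j\ge0}4^{js}e_j .
\]
As in \cite{CL}, we take the supremum in time before summing over $j$. This will give continuity and convergence in $H^s$.

\begin{proposition}\label{prop:energy}
Assume \eqref{H} and $\varepsilon\le1$. Then
\begin{equation}\label{en}
 \sum_j4^{js}\sup_{t\le T}e_j(t)\le\cE(0)+C\varepsilon^{\delta/s}E^2,\qquad
 \int_0^T\|v\|_{H^{s+1}}^2\,dt\lesssim E^2 .
\end{equation}
For every $q\ge s$ and $t\le T$, one also has $\|U(t)\|_{H^q}\le C_qe^{C_qt}\|U_0\|_{H^q}$.
\end{proposition}
\begin{proof}
The localized temperature equation is $D_t\Delta_j\theta+R\Delta_jw=-C_j$, where
\[
 C_j=\bigl[\Delta_j(v\theta_x)-v\Delta_j\theta_x\bigr]
 +\bigl[\Delta_j(w\theta_z)-w\Delta_j\theta_z-\theta_z\Delta_jw\bigr].
\]
Test it with $\Delta_j\theta/R$, and test the localized momentum equation with $\Delta_jv$. By \eqref{DR}, the terms $\int\Delta_jw\,\Delta_j\theta$ cancel and $|D_tR^{-1}|\lesssim\|\nabla v\|_\infty$. Hence
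\begin{equation}\label{ej}
 e_j'+\|\nabla\Delta_jv\|_2^2\le r_j,
\end{equation}
where
\[
 r_j=C\bigl(\|\Delta_jN_1\|_{H^{-1}}^2+\|C_j\|_2\|\Delta_j\theta\|_2+\|\nabla v\|_\infty\|\Delta_j\theta\|_2^2\bigr).
\]
For $q\ge s$, put $Z_q=\sum_j4^{jq}r_j$ and $\mathcal C_q=(\sum_j4^{jq}\|C_j\|_2^2)^{1/2}$. By \eqref{KP} and \eqref{wcrude}, $\|N_1\|_{H^{q-1}}\lesssim\|v\|_{H^s}\|U\|_{H^q}$. Thus
\begin{equation}\label{Z}
 Z_q\lesssim\bigl(\|v\|_{H^s}^2+\|\nabla v\|_\infty\bigr)\|U\|_{H^q}^2+\mathcal C_q\|\theta\|_{H^q}.
\end{equation}

The $\ell^2$-valued symbol $P(\xi)=(2^{jq}\chi_j(\xi))_j$ satisfies $|P|\lesssim\langle\xi\rangle^q$ and $|\nabla P|\lesssim\langle\xi\rangle^{q-1}$. Treating $|\xi|\le|\xi'|$ and $|\xi|>|\xi'|$ separately, we find
\begin{align*}
 |P(\xi+\xi')-P(\xi')|&\lesssim\langle\xi\rangle\langle\xi'\rangle^{q-1}+\langle\xi\rangle^q,\\
 |P(\xi+\xi')-P(\xi')-P(\xi)|&\lesssim\langle\xi\rangle\langle\xi'\rangle^{q-1}+\langle\xi\rangle^{q-1}\langle\xi'\rangle .
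\end{align*}
These are the symbols of the two brackets in $(2^{jq}C_j)_j$, with $\xi$ the frequency of the velocity. Minkowski's inequality and Lemma~\ref{lem:conv} give
\begin{equation}\label{Cq}
 \mathcal C_q\lesssim\bigl(\|v\|_{\nu;\frac35,0}+\|w\|_{n;0,\frac6{11}}\bigr)\|\theta\|_{H^q}
 +\|w\|_{q-1;0,\frac6{11}}\|\theta\|_{H^s}+I_q,
\end{equation}
where
\[
 I_q=\bigl\|(\langle\xi\rangle^q|\widehat v|)*|\widehat{\theta_x}|\bigr\|_{\ell^2}\lesssim\|v\|_{H^q}\|\theta\|_{H^s}.
\]
In the first term of \eqref{Cq}, both anisotropic weights are placed on the velocity. In the second, the vertical weight $6/11$ is placed on $w$ and the horizontal weight $s-2>1/2$ on $\theta$, and we use $\|\theta\|_{2;s-2,0}\lesssim\|\theta\|_{H^s}$.

By \eqref{wcrude}, $\mathcal C_q\lesssim\|U\|_{H^q}$, so $Z_q\lesssim\|U\|_{H^q}^2$. Summing \eqref{ej} and applying Gronwall's inequality proves the last assertion.

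Now let $q=s$. Then \eqref{wcrude} gives $\mathcal C_s\lesssim E\|v\|_{H^s}$. For a decaying bound, split $v=\vf+\vs$ in $I_s$. Since $\frac15+\frac25>\frac12$, Lemma~\ref{lem:conv} gives
\[
 I_s\lesssim G_n(U)\|\theta\|_{H^s}+\|\vs\|_{s;\frac15,0}\|\Theta\|_{\nu;\frac25,0}.
\]
Proposition~\ref{prop:decay}, \eqref{Z}, and \eqref{Cq} therefore yield
\begin{equation}\label{Zs}
 Z_s\lesssim E^2\min\bigl\{\|v\|_{H^s},(1+t)^{-1-\delta}\bigr\}.
\end{equation}
Summing and integrating \eqref{ej} proves the second bound in \eqref{en}. Interpolating it with \eqref{l1} gives $\int_0^T\|v\|_{H^s}^2dt\lesssim\varepsilon^{2/s}$. Use the first alternative in \eqref{Zs} before a time $\tau>0$ and the second after it:
\[
 \int_0^TZ_s\,dt\lesssim E^2\bigl(\tau^{1/2}\varepsilon^{1/s}+\tau^{-\delta}\bigr).
\]
Take $\tau=\varepsilon^{-1/s}$, or let $\tau\to\infty$ if $\varepsilon=0$. Since $\sup_te_j\le e_j(0)+\int_0^Tr_j\,dt$, the first bound in \eqref{en} follows.
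\end{proof}

\begin{lemma}\label{lem:uniq}
For $s>5/2$, two $H^s$ solutions on $[0,T]$ with the same datum coincide.
\end{lemma}
\begin{proof}
Let $(a,b,c)=(v_1-v_2,\theta_1-\theta_2,w_1-w_2)$, and let $D_1,D_2$ be the two material derivatives. Constants may depend on both solutions. We have
\[
 D_1a-\Delta a+(p_1-p_2)_x=-a\partial_xv_2-c\partial_zv_2,\qquad
 D_1b+cR_2=-a\partial_x\theta_2 .
\]
The equations give $a,R_2\in C^1_tH^{s-2}$ and $b\in C_t^1H^{s-1}$. So $Y=\|a\|_2^2+\int b^2/R_2$ is differentiable. The coupling cancels by \eqref{DR}, and $D_1R_2=D_2R_2+(a,c)\cdot\nabla R_2$ with $D_2R_2$ bounded. Hence
\[
 Y'+2\|\nabla a\|_2^2\lesssim Y+\Bigl|\int c\,a\,\partial_zv_2\Bigr|+\int(|a|+|c|)|\nabla R_2|\,b^2 .
\]
Write $c=-\psi_x$ with $\psi=\partial_z^{-1}a+\langle a\theta_1+v_2b\rangle_z$. Then
\[
 \|\psi\|_{L_x^2L_z^\infty}\lesssim Y^{1/2},\qquad
 \|(a,c)\|_{L_x^2L_z^\infty}\lesssim\|\nabla a\|_2+\|b\|_{H^1}.
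\]
The second derivatives of $U_2$ are bounded in $H^{s-2}\subset L_x^\infty L_z^2$. After an integration by parts in $x$, the first integral is therefore at most $CY^{1/2}\|\nabla a\|_2$. The second is at most
\[
 C(\|\nabla a\|_2+\|b\|_{H^1})\|b\|_4^2\lesssim\|\nabla a\|_2\|b\|_2+\|b\|_2^2,
\]
because $\|b\|_4^2\lesssim\|b\|_2\|b\|_{H^1}$ and $\|b\|_{H^1}^2\le\|b\|_2\|b\|_{H^2}$. Thus $Y'\lesssim Y$, and $Y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
\emph{Smooth data.} Let $U_0\ne0$ be smooth and satisfy \eqref{data}, with $\varepsilon_0\le1$. As long as $\|R(t)-R(0)\|_\infty\le\kappa/2$, we have
\[
 c_0\|U\|_{H^s}^2\le\cE\le C_0\|U\|_{H^s}^2,
\]
where $c_0,C_0$ depend only on $s,M,\kappa$ and the periods. Put $K^2=8C_0/c_0$. Suppose that, for some $T<T_{\max}$,
\begin{equation}\label{boot}
 \sup_{t\le T}\|U(t)\|_{H^s}\le KE_0,\qquad \sup_{t\le T}\|R(t)-R(0)\|_\infty\le\kappa/2 .
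\end{equation}
Then \eqref{H} holds with the constants $KM$ and $\kappa/2$. For small $\varepsilon_0$, \eqref{en} gives
\[
 c_0\|U(t)\|_{H^s}^2\le C_0E_0^2+C\varepsilon^{\delta/s}K^2E_0^2\le2C_0E_0^2 .
\]
By \eqref{l1}, $\|\theta(t)-\theta_0\|_2\lesssim\varepsilon$. Interpolation gives, again for small $\varepsilon_0$,
\[
 \|R(t)-R(0)\|_\infty\le C\|\theta(t)-\theta_0\|_{H^{5/2}}\le C\varepsilon^{1-\frac5{2s}}\le\kappa/4 .
\]
Both bounds in \eqref{boot} are improved by a factor of two. By continuity they hold for all $T<T_{\max}$. The last assertion of Proposition~\ref{prop:energy}, with $q=\max\{s,4\}$, and \eqref{cont} then give $T_{\max}=\infty$. All estimates of the previous subsection now hold for $t\ge0$ with $E\le KE_0$.

\emph{General data.} The data $e^{\Delta/l}U_0$, $l\in\mathbb N$, are smooth and compatible. They satisfy \eqref{data}, because the heat kernel is positive with unit mass. Their solutions are bounded in $H^s$, with time derivatives bounded in $H^{s-2}$. A subsequence converges in $C([0,T];H^{s'})$ for all $T$ and all $s'<s$. The limit $U$ solves \eqref{PE} and has $R\ge\kappa/2$.

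The profiles \eqref{Sinf} converge uniformly, and the initial values of $\cE$ converge. By lower semicontinuity and Fatou's lemma, $U$ satisfies \eqref{l1}--\eqref{l3}, \eqref{d1}--\eqref{d3}, and \eqref{en}, with $T=\infty$ and $E$ replaced by $KE_0$. In particular,
\begin{equation}\label{CLn}
 \sum_j4^{js}\sup_{t\ge0}\|\Delta_jU(t)\|_2^2\lesssim E_0^2 .
\end{equation}
Each block is continuous in $L^2$, so $U\in C([0,\infty);H^s)$. Lemma~\ref{lem:uniq} gives uniqueness, and (i) follows from \eqref{en}, \eqref{l3}, and \eqref{d3}.

\emph{Convergence.} By \eqref{l2}, $\Delta_jU(t)\to\Delta_j(0,S_\infty)$ in $L^2$ for each $j$. By \eqref{CLn} and dominated convergence, $S_\infty\in H^s$ and $U(t)\to(0,S_\infty)$ in $H^s$. Formula \eqref{diag} gives the convergence of $w$ and $p$. Since $0<\Psi_*'\le1/\kappa$, we have $1+S_\infty'\ge\kappa$. This proves (ii).

\emph{Lyapunov stability.} Let $U_0^l\to(0,S)$ in $H^s$, and let $t_l\ge0$ be arbitrary. For large $l$, \eqref{data} holds with fixed $M,\kappa$ and with $\varepsilon_l\to0$. By \eqref{l1}, $U^l(t_l)\to(0,S)$ in $L^2$. By (i), the convergence also holds weakly in $H^s$ and strongly in $C^1$. Define an equivalent Hilbert norm on $H^s$ by
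\[
 |U|_S^2=\sum_j4^{js}\Bigl(\|\Delta_jv\|_2^2+\int_\Omega\frac{|\Delta_j\theta|^2}{1+S'}\Bigr).
\]
Both $R^l(t_l)$ and $R^l(0)$ tend to $1+S'$ uniformly. Hence \eqref{en} gives
\[
 \limsup_l|U^l(t_l)|_S^2=\limsup_l\cE^l(t_l)\le\lim_l\cE^l(0)=|(0,S)|_S^2 .
\]
So the weak convergence is strong. As the times $t_l$ were arbitrary, this proves (iii).
\end{proof}

\section{Sharp algebraic decay}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The bounds for $v$ and $w$ are \eqref{d2} and \eqref{d1}. The bound for $\theta-S_\infty$ follows by interpolating \eqref{l2} with the uniform $H^s$ bound.

For the pressure it suffices to treat $r\in\{0,n\}$, where $n=s-1$. By \eqref{diag},
\[
 p-p_\infty=\partial_z^{-1}\Theta+\partial_z^{-1}\bigl(\langle\theta\rangle_x-S_\infty\bigr)-\langle v^2\rangle_z+\langle v^2\rangle .
\]
For $k,m\ne0$ we have $m^4\rho=(k^{-2}+m^{-2})^{-1}\gtrsim1$. Thus, by \eqref{d1},
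\[
 \|\partial_z^{-1}\Theta\|_{H^r}\lesssim\|\cM\theta\|_{H^r}^{1/4}\|\Theta\|_{H^r}^{3/4}\lesssim E_0(1+t)^{-\frac14-\beta_r}.
\]
Since $\langle w\rangle_x=0$, the mean obeys $\partial_t\langle\theta\rangle_x=-\partial_z\langle w\Theta\rangle_x$. Hence
\[
 \partial_z^{-1}\bigl(\langle\theta(t)\rangle_x-S_\infty\bigr)=\Pi\int_t^\infty\langle w\Theta\rangle_x\,d\tau .
\]
Here $\|w\Theta\|_{H^r}\lesssim\|w\|_{H^r}\|\Theta\|_{H^n}\lesssim E_0(1+\tau)^{-5/4-\beta_r}$, which integrates to the required rate. The term $\|v^2\|_{H^r}\lesssim\|v\|_{H^r}\|v\|_{H^n}$ decays faster.

For optimality we use the plane waves of \cite[Proposition~6.1]{LW}, which work for all real $s$ and $r$. Fix $k=2\pi/L_x$. For large $m$, let $\lambda\sim-k^2m^{-4}$ be the root of $\lambda^2+(k^2+m^2)\lambda+k^2/m^2=0$ closest to zero. For a small fixed $a>0$, set
\[
 \theta=am^{-s}e^{\lambda t}\cos(kx+mz),\qquad v=\frac{m\lambda}k\theta,\qquad
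 w=-\lambda\theta,\qquad p=\partial_z^{-1}\theta .
\]
The transport terms vanish because $kv+mw=0$, so this solves \eqref{PE}. It satisfies \eqref{data} with $E_0\approx a$ and $S_\infty=0$. At $t=m^4$, the $H^r$ norms of $\theta,p,v,w$ are comparable to $am^{r-s}$ times $1,m^{-1},m^{-3},m^{-4}$, respectively. Letting $m\to\infty$ shows that no exponent can be increased.
\end{proof}

\section{Optimality of the Sobolev index}\label{sec6}

Call $U$ \emph{symmetric} if $v$ is even and $\theta$ is odd in $z$. By uniqueness, smooth solutions preserve this property. For a symmetric solution $\langle v\theta\rangle_z=0$, so $w=-\cT v$ is odd. The flow $X_t$ of $(v,w)$, lifted to $\mathbb R^2$, then commutes with $z\mapsto-z$ and preserves the strip $\Omega_+=\{0<z<L_z/2\}$. We write $y=(x,z)$ and $\sigma=1+S'$, with $S$ as in Theorem~\ref{thm3}.

The first lemma says that a concentrated temperature perturbation is passive to leading order.

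\begin{lemma}\label{lem:bubble}
Let $U$ be a smooth symmetric solution on $[0,T]$. Let $y_0\in\Omega_+$, $J=DX_T(y_0)$, $f\in C_c^\infty(\mathbb R^2)$, and $0<\alpha_\lambda\le1/\lambda$. For large $\lambda$, let $b_\lambda^0$ be the periodic extension, odd in $z$, of $\alpha_\lambda f(\lambda(y-y_0))$. Suppose that the data $(v_0,\theta_0+b^0_\lambda)$ generate smooth solutions $U^\lambda$ on $[0,T]$ for all large $\lambda$. Then, as $\lambda\to\infty$,
\begin{equation}\label{blow}
 \alpha_\lambda^{-1}(\theta^\lambda-\theta)\bigl(T,X_T(y_0)+y/\lambda\bigr)\longrightarrow f(J^{-1}y)
 \quad\text{in }L^2_{\mathrm{loc}}(\mathbb R^2).
\end{equation}
\end{lemma}
\begin{proof}
Constants may depend on $U,T,f$, but not on $\lambda$. Let $b=b_\lambda^0\circ X_t^{-1}$. This function is odd in $z$ and is supported in two discs of radius $C/\lambda$. It satisfies $|b|\lesssim\alpha_\lambda$ and $|\nabla b|\lesssim1$. So $\partial_z^{-1}b$ is bounded by $C\alpha_\lambda/\lambda$ and vanishes outside a vertical strip of width $C/\lambda$. Therefore
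\[
 \|\partial_z^{-1}b\|_2\lesssim\alpha_\lambda\lambda^{-3/2}.
\]
Put $a=v^\lambda-v$, $c=-\cT a$, and $d=\theta^\lambda-\theta-b$. Let $D_t^\lambda$ be the material derivative of $U^\lambda$. For some $\pi=\pi(t,x)$,
\begin{align*}
 D_t^\lambda a-\Delta a+\cT(d+b)+\pi_x&=-av_x-cv_z,\\
 D_t^\lambda d+c&=-a(\theta+b)_x-c(\theta+b)_z .
\end{align*}
Test these equations with $a$ and $d$. The transport terms and $\pi_x$ drop out, and $\|(a,c)\|_2\lesssim\|\nabla a\|_2$. Hence
\[
 \frac d{dt}\|(a,d)\|_2^2+2\|\nabla a\|_2^2\lesssim\|\nabla a\|_2\bigl(\|(a,d)\|_2+\|\partial_z^{-1}b\|_2\bigr).
\]
As $(a,d)$ vanishes initially, $\|d(T)\|_2\lesssim\alpha_\lambda\lambda^{-3/2}$. After the rescaling in \eqref{blow}, $d(T)$ has local $L^2$ norm $O(\lambda^{-1/2})$. The rescaled $b(T)$ converges locally uniformly to $f\circ J^{-1}$.
\end{proof}

\begin{lemma}\label{lem:glob}
Let $s>2$. Suppose that a maximal smooth symmetric solution satisfies
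\begin{equation}\label{bdd}
 \sup_{t<T_{\max}}\bigl(\|U(t)\|_{H^s}+\|R(t)^{-1}\|_\infty\bigr)<\infty .
\end{equation}
Then $T_{\max}=\infty$, and $\theta(t)\to S_\infty$ in $C^1$.
\end{lemma}
\begin{proof}
The forcing $-\cT\theta+\Pi N_1$ in \eqref{mom} is bounded in $H^{s-1}$. On bounded time intervals we thus have $v\in L_t^2H^{s+1}$ and $w=-\cT v\in L^2_tH^s\subset L_t^2W^{1,\infty}$. The unweighted energy estimate for derivatives of order at most four, with \eqref{KP} and \eqref{DR}, gives
\[
 \frac d{dt}\sum_{|\alpha|\le4}\|\partial^\alpha U\|_2^2+c\|v\|_{H^5}^2\lesssim
 \|\nabla(v,w)\|_\infty\|U\|_{H^4}^2+\|v\|_{H^5}\|\nabla U\|_\infty\|U\|_{H^4}.
\]
Young's and Gronwall's inequalities, with \eqref{cont}, show that $T_{\max}=\infty$. The convergence follows from \eqref{l2} and the $H^s$ bound.
\end{proof}

The index $5/2$ enters through the next proposition.

\begin{proposition}\label{prop:shear}
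For all $\varepsilon,L>0$ there is a smooth, symmetric, strictly stratified datum $(0,\theta_0)$ with $\|\theta_0-S\|_{H^{5/2}}\le\varepsilon$ and the following property. If its solution satisfies \eqref{bdd} for some $s>2$, then $|DX_T(y_0)|>L$ for some $T\ge0$ and $y_0\in\Omega_+$. Here $|\cdot|$ is the operator norm.
\end{proposition}
\begin{proof}
Let $z_0=L_z/4$ and
\[
 \theta_0=S(z)+h(z)\cos(2\pi x/L_x),
\]
where $h$ is the odd extension of a function in $C_c^\infty(0,L_z/2)$ with $h(z_0)=h'(z_0)=0$.

In one dimension $H^{1/2}\not\subset L^\infty$. So the functional $h\mapsto h''(z_0)$ is unbounded for the $H^{5/2}$ norm, whereas $h(z_0)$ and $h'(z_0)$ are bounded. The last two values can be made zero by subtracting an affine function times a fixed cutoff equal to one near $z_0$. We can thus arrange that
\[
 \|\theta_0-S\|_{H^{5/2}}\le\varepsilon,\qquad R(0)\ge\tfrac12\min\sigma,
\]
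with $|h''(z_0)|$ as large as we wish.

Assume \eqref{bdd}, so that Lemma~\ref{lem:glob} applies. Suppose that $|DX_t|\le L$ on $\Omega_+$ for all $t$. By symmetry and continuity this holds everywhere. Let $\Psi$ be as in Lemma~\ref{lem:L2}. Particles stay on their isotherms, so
\[
 X_t\bigl(x,\Psi_0(x,\eta)\bigr)=\bigl(\Xi,\Psi(t,\Xi,\eta)\bigr)
\]
for a smooth function $\Xi(t,x,\eta)$ with $|\Xi_\eta|\le2L/\min\sigma$. Since $X_t$ preserves area, comparing Jacobians gives
\[
 \Xi_x\,\Psi_\eta(t,\Xi,\eta)=\partial_\eta\Psi_0(x,\eta).
\]
By Lemma~\ref{lem:glob}, $\Psi_\eta(t,\cdot,\cdot)\to\Psi_*'$ uniformly. Therefore, as $t\to\infty$,
\begin{equation}\label{W}
 \Xi\Bigl(t,\frac{L_x}4,\eta\Bigr)-\Xi\Bigl(t,-\frac{L_x}4,\eta\Bigr)\longrightarrow
 W(\eta):=\int_{-L_x/4}^{L_x/4}\frac{\partial_\eta\Psi_0(x,\eta)}{\Psi_*'(\eta)}\,dx .
\end{equation}
The function $W$ is smooth, and it inherits the Lipschitz bound $|W'|\le4L/\min\sigma$.

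On the other hand, $W$ can be computed from the datum. At $\eta_0=z_0+S(z_0)$ we have, for every $x$,
\[
 \Psi_0=z_0,\qquad \partial_\eta\Psi_0=\frac1{\sigma(z_0)},\qquad
 \partial_\eta^2\Psi_0=-\frac{S''(z_0)+h''(z_0)\cos(2\pi x/L_x)}{\sigma(z_0)^3}.
\]
Consequently,
\[
 W'(\eta_0)=\sigma(z_0)\int_{-L_x/4}^{L_x/4}\bigl(\partial_\eta^2\Psi_0-\Psi_*''\bigr)\,dx
 =-\frac{L_x\,h''(z_0)}{\pi\,\sigma(z_0)^2}.
\]
This contradicts the Lipschitz bound if $|h''(z_0)|$ was chosen large enough in terms of $L$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\,(i)]
Let $2<s\le5/2$, and let $[f]$ be the homogeneous $\dot H^s(\mathbb R^2)$ norm. Up to a fixed factor,
\begin{equation}\label{gag}
 [f]^2=\iint\frac{|\nabla^2f(y)-\nabla^2f(y')|^2}{|y-y'|^{2s-2}}\,dy\,dy'.
\end{equation}
It is invariant under $f\mapsto\lambda^{1-s}f(\lambda\,\cdot)$.

Suppose that (i) fails for some $\varepsilon,K$. By Lemma~\ref{lem:glob}, every smooth, symmetric, strictly stratified datum $(0,\theta_0)$ with $\|\theta_0-S\|_{H^s}\le\varepsilon$ then has a global solution bounded by $K$ in $H^s$. Given $L>1$, Proposition~\ref{prop:shear} provides such a datum with $\|\theta_0-S\|_{H^s}\le\varepsilon/2$, together with $T,y_0$ for which $J=DX_T(y_0)$ has $|J|>L$.

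Take $\alpha_\lambda=\lambda^{1-s}$ in Lemma~\ref{lem:bubble}. By scaling,
\[
 \limsup_{\lambda\to\infty}\|b_\lambda^0\|_{H^s}\le C_1[f],
\]
where $C_1$ depends only on $s$ and the periods. Since $\det J=1$, Plancherel's theorem shows that $f\mapsto f\circ J^{-1}$ has norm $|J^{-1}|^s=|J|^s$ with respect to $[\,\cdot\,]$. By density we can choose a real $f\in C_c^\infty(\mathbb R^2)$ with
\[
 C_1[f]=\varepsilon/4,\qquad [f\circ J^{-1}]\ge\tfrac12L^s[f].
\]
Also $\|\nabla b_\lambda^0\|_\infty\to0$. For large $\lambda$, the data $(0,\theta_0+b_\lambda^0)$ are thus strictly stratified and within $\varepsilon$ of $(0,S)$. Their solutions are global, and $\|\theta^\lambda(T)-\theta(T)\|_{H^s}\le2K$.

Restrict the double integral \eqref{gag} to a fixed disc and evaluate it on the left-hand side of \eqref{blow}. By scale invariance, for large $\lambda$ it is at most $(C_2K)^2$, where $C_2$ depends only on $s$ and the periods. This integral is lower semicontinuous under convergence in distributions. Letting $\lambda\to\infty$ and then enlarging the disc, we obtain
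\[
 \frac{L^s\varepsilon}{8C_1}\le[f\circ J^{-1}]\le C_2K .
\]
This is false for large $L$, which proves the first assertion. Since $H^s\subset C^1$, the quantity $\|U\|_{H^s}+\|R^{-1}\|_\infty$ is bounded on a small $H^s$ neighborhood of $(0,S)$. Instability follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\,(ii)]
We may assume $\varepsilon<\min\sigma$. With $m=2\pi/L_z$, the shear flow
\[
 v=a e^{-m^2t}\cos(mz),\qquad w=0,\qquad\theta=S
\]
is a symmetric solution. Fix $a>0$ so that $\|v_0\|_{H^2}\le\varepsilon/2$. At $y_0=(0,L_z/4)$ we have
\[
 J^{-1}(x,z)=(x+\tau z,z),\qquad \tau=\frac am\bigl(1-e^{-m^2T}\bigr)>0 .
\]

Let $F(y)=x\chi(y)$, where $\chi$ is smooth, equals one for $|y|\le1$, and vanishes for $|y|\ge2$. Set
\[
 f(y)=-a'\sum_{j=1}^{l}\frac{2^{-j}}jF(2^jy),\qquad a'>0 .
\]
Both $\nabla^2F$ and $F_z$ are supported in $1\le|y|\le2$, so their dyadic dilates do not overlap. Thus
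\[
 \|\nabla^2f\|_2+\|f_z\|_\infty\le Ca',\qquad f_z(0)=0,\qquad f_x(0)=-a'\sum_{j=1}^l\frac1j,
\]
with $C$ independent of $l$. Take $\alpha_\lambda=1/\lambda$. We can fix $a'$, independent of $l$, so that $\|b_\lambda^0\|_{H^2}+\|\partial_zb_\lambda^0\|_\infty\le\varepsilon/2$ for large $\lambda$. Then fix $l$ so that $\tau f_x(0)<-\max\sigma$.

For large $\lambda$, the data $(v_0,S+b_\lambda^0)$ are smooth, compatible, and strictly stratified, and they have the required size. Suppose that all of them had $T_{\max}>T$. Since $R^\lambda(T)>0$, the $z$-derivative of the left-hand side of \eqref{blow} is at least $-\max\sigma$. This inequality passes to the limit in distributions, and so holds pointwise for the smooth function $f(x+\tau z,z)$. At the origin it reads $\tau f_x(0)\ge-\max\sigma$, a contradiction.
\end{proof}

\end{document}
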